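\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\bvar}{\operatorname{\overline{var}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Sign variation descriptions of the amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

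\begin{abstract}
The amplituhedron $\mathcal{A}_{n,k,m}(Z)$ is the image of the totally non-negative Grassmannian under a matrix $Z$ with positive maximal minors. Arkani-Hamed--Thomas--Trnka conjectured that it is cut out by sign conditions on its twistor coordinates, and Karp--Williams asked whether it is characterized by sign variation. We decide both questions for every $m$. For $k\geq2$, $n\geq k+m+2$ and arbitrary $Z$, we show that: (i)~the sign variation description holds if and only if $m\leq4$, (ii)~for even $m$, the same is true of the sign flip description, and (iii)~for $m\geq5$, no description by the signs of finitely many linear forms in the Pl\"ucker coordinates exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper concerns the problem of recognizing total positivity from changes of sign. For a non-zero $x\in\R^n$, let $\var(x)$ be the number of sign changes of $x$ after its zeros are deleted. Let $\bvar(x)$ be the largest number of sign changes that can be obtained by assigning signs to the zeros. A subspace in the real Grassmannian $\Gr(k,n)$ is \textit{totally positive} (\textit{totally non-negative}) if it is the row space of a $k\times n$ matrix with positive (non-negative) maximal minors. We write $\Gr_{>0}(k,n)$ and $\Gr_{\geq0}(k,n)$ for these two classes. Following Schoenberg's work~\cite{S30} on variation diminution, Gantmacher--Krein~\cite{GK} showed that $C\in\Gr(k,n)$ is totally positive exactly when every non-zero vector orthogonal to $C$ changes sign at least $k$ times.

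We study the corresponding question for the \textit{amplituhedron} of Arkani-Hamed--Trnka~\cite{AT}. Given an $n\times(k+m)$ matrix $Z$ with positive maximal minors, this is the set
\[
\mathcal{A}_{n,k,m}(Z):=\{CZ: C\in\Gr_{\geq0}(k,n)\}\subseteq\Gr(k,k+m).
\]
It is a cyclic polytope for $k=1$, and for $m=4$ it encodes the tree-level scattering amplitudes of $\mathcal N=4$ supersymmetric Yang--Mills theory. Since it is defined as an image, one would like a test for membership. Two have been proposed. Karp--Williams~\cite[Section~3]{KW} asked whether the analogue of the Gantmacher--Krein criterion holds. Arkani-Hamed--Thomas--Trnka~\cite{ATT} conjectured, for all $m$, a description by the facet inequalities of a cyclic polytope together with a count of sign flips.

Both conditions are known to be necessary~\cite{ATT,KW}; see also Blot--Li~\cite{BL} for the related winding and crossing numbers. Sufficiency was proved for $m=1$ in~\cite{KW}, and for $m=2$ by Parisi--Sherman-Bennett--Williams~\cite{PSW}. For $m=4$, the closest works are the BCFW tiling theorem of Even-Zohar--Lakrec--Tessler~\cite{ELT} and Galashin's treatment of sign flips by origami~\cite{G}. In another direction, Mazzucchelli--Pratt~\cite{MP} showed that for $k=m=2$ the amplituhedron is the intersection of the Grassmannian with a polytope. To our knowledge, the question of Karp--Williams has been open for $m=3$, and both questions for $m\geq5$.

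Our approach resembles the work of Choudhury--Yadav~\cite{CY} on linear preservers of sign regular matrices. They found that this problem, which involves minors of all orders, is decided at order two. They start from test matrices whose $2\times2$ minors vanish, disturb these by a single parameter, and move between sizes by padding with zeros. We do not use their theorem, but our argument for amplituhedra has similar steps. It produces counterexamples for every $m\geq5$, and we then show that this range is exact. Our statements use the following model of the amplituhedron, due to Karp--Williams.

\begin{defn}
Unless stated otherwise, $k,m\geq1$ and $n\geq k+m$ are integers, and $W\in\Gr_{>0}(k+m,n)$ is the column space of $Z$. Let $\Gr_m(W)$ be the set of $m$-dimensional subspaces of $W$, and let $[n]:=\{1,\dots,n\}$.
\begin{enumerate}
\item Put $\cB(W):=\{C^\perp\cap W: C\in\Gr_{\geq0}(k,n)\}\subseteq\Gr_m(W)$. The map $Y\mapsto X=Z(Y^\perp)$ identifies $\mathcal{A}_{n,k,m}(Z)$ with $\cB(W)$, and the twistor coordinates of $Y$ with the Pl\"ucker coordinates $\Delta_I(X)$ \cite[Section~3]{KW}.

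\item Let $\cG(W)$ consist of all $X\in\Gr_m(W)$ such that $\bvar(x)\geq k$ for every non-zero $x\in X$. Define $\cG^\circ(W)$ in the same way, with $\var$ in place of $\bvar$.

\item A \textit{domino} is a set $\{i,i+1\}\subseteq[n]$. An $m$-subset of $[n]$ is a \textit{facet of the first kind} if it is a disjoint union of dominoes ($m$ even), or of dominoes and $\{n\}$ ($m$ odd). It is a \textit{facet of the second kind} if it is a disjoint union of dominoes and $\{1,n\}$ ($m$ even), or of dominoes and $\{1\}$ ($m$ odd).

\item A subspace $X\in\Gr(m,n)$ satisfies the \textit{sign flip conditions} if, for some basis of $X$,
\begin{itemize}
\item[(F1)] $\Delta_I(X)>0$ for the facets $I$ of the first kind, and $(-1)^k\Delta_I(X)>0$ for those of the second kind; and
\item[(F2)] $\var\big((\Delta_{[m-1]\cup\{j\}}(X))_{j=m}^n\big)=k$.
\end{itemize}
Let $\cF^\circ(W)$ be the set of such $X$ in $\Gr_m(W)$, and $\cF(W)$ its closure.
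\end{enumerate}
\end{defn}

Thus Karp--Williams ask whether $\cB(W)=\cG(W)$, and Arkani-Hamed--Thomas--Trnka conjecture that $\cB(W)=\cF(W)$. Our first theorem shows that the physical value $m=4$ is the last one for which a description of this type is possible.

\begin{utheorem}\label{A}
Let $k\geq2$, $n\geq k+m+2$ and $W\in\Gr_{>0}(k+m,n)$. The following are equivalent.
\begin{itemize}
\item[(1)] $\cB(W)=\cG(W)$.
\item[(2)] $\cG^\circ(W)\subseteq\cB(W)$.
\item[(3)] Whether $X\in\Gr_m(W)$ lies in $\cB(W)$ depends only on the signs of its Pl\"ucker coordinates.
\item[(4)] Whether $X\in\Gr_m(W)$ lies in $\cB(W)$ depends only on the signs of finitely many fixed linear forms in its Pl\"ucker coordinates.
\item[(5)] $m\leq4$.
\end{itemize}
For even $m$, these are also equivalent to $\cB(W)=\cF(W)$.
\end{utheorem}

The two halves of Theorem~\ref{A} hold in more precise forms. The next result disproves both proposed descriptions.

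\begin{utheorem}\label{B}
Let $m\geq5$, $k\geq2$, $n\geq k+m+2$ and $W\in\Gr_{>0}(k+m,n)$.
\begin{itemize}
\item[(1)] The set $\cG^\circ(W)\setminus\cB(W)$ is non-empty, open in $\Gr_m(W)$, and contained in $\cF^\circ(W)$.
\item[(2)] Given finitely many linear forms on $\bigwedge^mW$, there are $X\in\cB(W)$ and $X'\in\Gr_m(W)\setminus\cB(W)$ with Pl\"ucker vectors on which each of the forms has the same sign.
\end{itemize}
\end{utheorem}

In particular, these amplituhedra are not intersections of the Grassmannian with a polytope. The smallest case covered is $(n,k,m)=(9,2,5)$, and for even $m$ it is $(10,2,6)$. We make no claim for $m\geq5$ when $k=1$ or $n\leq k+m+1$.

For small $m$, no restriction on $k$ and $n$ is needed, and the ambient space $W$ can be dropped.

\begin{utheorem}\label{C}
A subspace $X\in\Gr(m,n)$ is orthogonal to some $C\in\Gr_{\geq0}(k,n)$ in each of the following cases:
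\begin{itemize}
\item[(1)] $m=4$, and $X$ satisfies the sign flip conditions;
\item[(2)] $m\in\{3,4\}$, and $k\leq\var(x)\leq\bvar(x)\leq k+m-1$ for every non-zero $x\in X$.
\end{itemize}
Consequently, for all $k$, $n$ and $W$, we have $\cB(W)=\cG(W)$ if $m\leq4$, and $\cB(W)=\cF(W)$ if $m=4$.
\end{utheorem}

\begin{rem}
The proof of Theorem~\ref{C}(1) uses the shift of Britto--Cachazo--Feng--Witten~\cite{BCFW} and the factorization picture of~\cite{ATT}. Its gluing step is a form of the BCFW product~\cite{ELPSTW}. In view of~\cite{G}, we claim no priority for this part. We include a short direct proof because the case $m=3$ rests on it, together with the carpenter's rule theorem of Connelly--Demaine--Rote~\cite{CDR}.
\end{rem}

\begin{rem}
For $m=3$, conditions (F1) and (F2) are insufficient for a simple reason. Take $k=2$, $W=\R^5$, and let $C$ have columns $(1,0)$, $(1,1)$, $(0,1)$, $(-1,1)$, $(-2,-1)$. All maximal minors of $C$ are positive, except that $\Delta_{15}(C)<0$. The corresponding coordinate $\Delta_{234}(C^\perp)$ does not occur in (F1) or (F2), so $C^\perp\in\cF^\circ(W)\setminus\cB(W)$. Hence the equality $\cB(W)=\cF(W)$ holds for all $k,n,W$ precisely when $m\in\{1,2,4\}$.
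\end{rem}

\textbf{Organization of the paper:} Section~\ref{Sneg} collects some facts on sign variation and proves Theorem~\ref{B}. Section~\ref{Spos} proves Theorem~\ref{C} and deduces Theorem~\ref{A}.

\section{Theorem~\ref{B}: Failure of sign descriptions for $m\geq5$}\label{Sneg}

We first prove Theorem~\ref{B} for $k=2$, and then reduce the general case to this one. The following notation and elementary facts are used throughout.
\begin{itemize}
\item[(i)] On $\R^n\setminus\{0\}$, the function $\var$ is lower semicontinuous and $\bvar$ is upper semicontinuous. So a lower bound for $\var$, or an upper bound for $\bvar$, on $X\setminus\{0\}$ is an open condition on the subspace $X$.

\item[(ii)] Let $x_i,x_j$, $i<j$, be non-zero entries of $x$ with only zeros between them. Call them an \textit{irregular pair} if $(-1)^{j-i}x_ix_j>0$. Filling in each run of zeros separately gives
\begin{equation}\label{count}
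\bvar(x)=\#\{\text{zeros of }x\}+\#\{\text{irregular pairs of }x\}.
\end{equation}
In particular, deleting two adjacent zeros lowers $\bvar$ by two, and deleting a zero in the first or last position lowers it by one. Neither operation changes $\var$.

\item[(iii)] For $0<t<1$, let $K_t:=(t^{(i-j)^2})_{i,j=1}^n$. Note that $K_t\to I_n$ as $t\to0$.
\end{itemize}

\begin{theorem}[Gantmacher--Krein \cite{GK}; see also \cite{K}]\label{GKthm}\leavevmode
\begin{itemize}
\item[(a)] A subspace $V\in\Gr(d,n)$ is totally positive if and only if $\bvar(x)\leq d-1$ for all non-zero $x\in V$, if and only if $\var(y)\geq d$ for all non-zero $y\in V^\perp$.
\item[(b)] All minors of $K_t$ are positive, and $\bvar(K_tx)\leq\var(x)$ for all $x\neq0$.
\end{itemize}
\end{theorem}

By the Cauchy--Binet formula, $K_t$ maps $\Gr_{\geq0}(d,n)$ into $\Gr_{>0}(d,n)$. So the latter is dense in the former. The next two lemmas are essentially known (compare~\cite{ATT,K,KW}), and we prove them in the form that we need.

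\begin{lemma}\label{basic}
Let $V\in\Gr_{>0}(d,n)$ and $W\in\Gr_{>0}(k+m,n)$.
\begin{itemize}
\item[(a)] Every $\sigma\in\{\pm1\}^n$ with $\var(\sigma)<d$ is the sign pattern of a vector in $V$.
\item[(b)] For $0\leq r<d$, the vectors of $V$ whose last $r$ entries vanish form an element $V^{[r]}$ of $\Gr_{>0}(d-r,n-r)$, which depends continuously on $V$.
\item[(c)] A subspace $X\in\Gr_m(W)$ lies in $\cB(W)$ if and only if it is orthogonal to some $C\in\Gr_{\geq0}(k,n)$. Moreover, $\cB(W)$ is compact, and $\cB(W)\subseteq\overline{\cG^\circ(W)}\subseteq\cG(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, Gordan's theorem of the alternative gives a non-zero $y\in V^\perp$ with $\sigma_iy_i\geq0$ for all $i$. Then $\var(y)<d$, contradicting Theorem~\ref{GKthm}.

For (b), any $d$ coordinates are linearly independent on $V$, so $V^{[r]}$ has dimension $d-r$ and varies continuously. Its non-zero vectors, regarded in $\R^{n-r}$, have $\bvar\leq d-1-r$ by~\eqref{count}.

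For (c), density shows that non-zero vectors of $C\in\Gr_{\geq0}(k,n)$ have $\var\leq k-1$. Hence $C\cap W^\perp=0$. So $C^\perp\cap W$ has dimension $m$ and depends continuously on $C$. It lies in $\cG^\circ(W)$ when $C$ is totally positive, and the inclusions follow from density and fact~(i).
\end{proof}

\begin{lemma}\label{GinF}
Suppose $X\in\Gr(m,n)$ and $k\leq\var(x)\leq\bvar(x)\leq k+m-1$ for all non-zero $x\in X$. Then $X$ satisfies the sign flip conditions. In particular, $\cG^\circ(W)\subseteq\cF^\circ(W)$ and $\cB(W)\subseteq\cF(W)$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n\in\R^m$ be the columns of a matrix with row space $X$. If a non-zero $x\in X$ vanished on a facet, fact~(ii) would give $\bvar(x)\geq\var(x)+m$, which is false. So $\Delta_I\neq0$ for every facet $I$.

Any two facets of the same kind are joined by moves that replace a domino $\{i,i+1\}$ by $\{i+1,i+2\}$, or conversely. Let $I=R\cup\{i\}$ and $I'=R\cup\{i+2\}$ differ by such a move, and define $x\in X$ by $x_j:=\det((z_r)_{r\in R},z_j)$. Then $x$ vanishes on $R$. If $x_ix_{i+2}>0$, the zero at $i+1$ adds two to $\bvar(x)-\var(x)$, and the other zeros in $R$ add $m-2$, which is impossible. Hence $x_ix_{i+2}<0$, that is, $\Delta_I\Delta_{I'}>0$.

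Finally, take $R=[m-1]$. Now $\bvar(x)\geq\var(x)+m-1$, so $\var(x)=k$, which is (F2). The first and last non-zero entries of $x$ are $\Delta_{[m]}$ and $\Delta_{[m-1]\cup\{n\}}$, so their product has sign $(-1)^k$. These two facets are of different kinds, and (F1) follows.
\end{proof}

We now come to the case $k=2$. Until the proof of Theorem~\ref{B}, let $m\geq5$, $n\geq m+4$, $W\in\Gr_{>0}(m+2,n)$ and $a:=m-4\geq1$. The first step is an obstruction that involves two vectors at once.

\begin{prop}\label{obstruction}
Suppose $f,g\in\R^n$ satisfy:
\begin{itemize}
\item[(a)] $f_i>0$ for $i\leq a+3$, $\ f_{a+5}<0$, and $f_{n-2}>0>f_n$;
\item[(b)] $g_i>0$ for $i\leq a$, $\ g_{a+3}>0$, and $g_i<0$ for $i\geq a+5$; and
\item[(c)] $f_i>g_i$ for $a+2\leq i\leq n-3$.
\end{itemize}
Then no $C\in\Gr_{\geq0}(2,n)$ is orthogonal to both $f$ and $g$.
\end{prop}

\begin{proof}
Suppose such a $C$ exists. Since (a)--(c) are open conditions, we may replace $C$ by a nearby totally positive plane, and $f,g$ by their projections onto its orthogonal complement. By Lemma~\ref{basic}(a), $C$ is then spanned by vectors $(\omega_i)$ and $(\omega_is_i)$, where all $\omega_i>0$ and $s_1<\dots<s_n$. Put
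\[
F_r:=\sum_{i\leq r}\omega_if_i,\qquad G_r:=\sum_{i\leq r}\omega_ig_i.
\]
Orthogonality and summation by parts give
\[
F_n=G_n=0,\qquad \sum_{r<n}(s_{r+1}-s_r)F_r=\sum_{r<n}(s_{r+1}-s_r)G_r=0.
\]
As $F_1,G_1>0$, each of the two sequences has a negative term.

By (a), we have $F_r>0$ for $r\leq a+3$ and for $r=n-1$, while $F_{a+4}>F_{a+5}$ and $F_{n-2}>F_{n-3}$. Hence $F_q<0$ for some $a+5\leq q\leq n-3$. By (b), we have $G_r\geq0$ for $r\leq a$ and for $r\geq a+4$, while $G_{a+3}>G_{a+2}$. Hence $G_p<0$ for some $p\in\{a+1,a+2\}$. But $G_p=-\sum_{i>p}\omega_ig_i$, and so
\[
F_q+G_p=\sum_{i\leq p}\omega_if_i+\sum_{p<i\leq q}\omega_i(f_i-g_i)-\sum_{i>q}\omega_ig_i>0,
\]
a contradiction.
\end{proof}

Next we introduce the test matrices. Partition $[n]$ into three \textit{blocks}
\[
B_1:=\{a,a+1\},\qquad B_2:=\{a+3,a+4,a+5\},\qquad B_3:=\{n-2,n-1,n\},
\]
the set $S:=[a-1]\cup\{a+2\}$ of size $m-4$, and the possibly empty set $N:=\{a+6,\dots,n-3\}$. Exactly $m+4$ indices lie outside $N$. Fix $s_1\leq\dots\leq s_n$ such that, for $i\neq j$, we have $s_i=s_j$ exactly when $i$ and $j$ lie in the same block. For \textit{weights} $\omega\in\R^n$ that vanish on $N$ and are positive elsewhere, define
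\[
C_\omega:=\begin{pmatrix}\omega_1&\cdots&\omega_n\\ \omega_1s_1&\cdots&\omega_ns_n\end{pmatrix}\in\Gr_{\geq0}(2,n),\qquad X_\omega:=C_\omega^\perp\cap W\in\cB(W).
\]
Thus $C_\omega$ has three submatrices of rank one, and is padded with zero columns.

Call $x$ \textit{balanced} on an interval $B\subseteq[n]\setminus N$ if $\sum_{i\in B}\omega_ix_i=0$. The following is immediate from the possible sign patterns.
\begin{itemize}
\item[$(*)$] If $x$ is balanced on a non-empty $B$, then $B$ contains a zero of $x$ or an irregular pair, and so contributes at least one to~\eqref{count}. If $|B|\in\{2,3\}$ and it contributes exactly one, then the first and last entries of $x$ in $B$ are non-zero and of opposite signs.
\end{itemize}

\begin{prop}\label{inside}
$X_\omega\in\cG^\circ(W)$ for all weights $\omega$.
\end{prop}

\begin{proof}
Suppose that $0\neq x\in X_\omega$ and $\var(x)\leq1$. Replacing $x$ by $-x$ if necessary, there is $r\in[n]$ with $x_i\leq0$ for $i\leq r$ and $x_i\geq0$ for $i>r$. Every term of $\sum_i\omega_i(s_i-s_r)x_i=0$ is then non-negative. So $x$ vanishes outside $N\cup B$, where $B:=\{i\notin N:s_i=s_r\}$ is an interval with $|B|\leq3$. Since $x\perp\omega$, it is balanced on $B$. There are $m+4-|B|$ indices outside $N\cup B$, so~\eqref{count} and $(*)$ give $\bvar(x)\geq m+2$. This contradicts $x\in W$.
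\end{proof}

\begin{prop}\label{boundary}
For all weights $\omega$, the subspace $X_\omega$ is a limit of points of $\Gr_m(W)\setminus\cB(W)$.
\end{prop}

\begin{proof}
Since $\dim W=m+2$, we can choose non-zero $g,h\in W$, each subject to $m+1$ linear conditions, as follows:
\begin{align*}
&g\text{ vanishes on }S\cup B_3\text{ and is balanced on }B_1\text{ and }B_2;\\
&h\text{ vanishes on }S\cup B_2\text{ and is balanced on }B_1\text{ and }B_3.
\end{align*}
Both vectors are orthogonal to $C_\omega$, so they lie in $X_\omega$.

For each of $g$ and $h$, the $m-1$ prescribed zeros and the two balanced blocks contribute at least $m+1$ to~\eqref{count}. This is the largest value allowed in $W$. Hence each of these two blocks contributes exactly one, and there is no other zero or irregular pair. Scale $g$ so that $g_a>0$, and scale $h$ so that $h_a=-g_a$. Then $h=-g$ on $B_1$, and $(*)$ gives the following signs, where $\cdot$ denotes an entry whose sign is not needed:
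\[
\begin{array}{c|c|c|c|c|c|c}
 &[a-1]&B_1&a+2&B_2&N&B_3\\ \hline
g&0&(+,-)&0&(+,\,\cdot\,,-)&-&(0,0,0)\\
h&0&(-,+)&0&(0,0,0)&+&(+,\,\cdot\,,-)\\
f:=g+h&0&(0,0)&0&(+,\,\cdot\,,-)&\cdot&(+,\,\cdot\,,-)
\end{array}
\]

By Lemma~\ref{basic}(a), there is $u\in W$ with $u_i>0$ for $i\leq a$ and $u_i<0$ for $i>a$. There is also $v\in W$ with $v_i>|u_i|$ for all $i$. The table shows that, for all small $\varepsilon>0$, the vectors $f+\varepsilon v$ and $g+\varepsilon u$ satisfy (a)--(c) of Proposition~\ref{obstruction}. Since $f$ and $g$ are linearly independent, we may write $X_\omega=\spn(f,g)\oplus U$ with $\dim U=m-2$. Then $\spn(f+\varepsilon v,g+\varepsilon u)\oplus U$ lies in $\Gr_m(W)\setminus\cB(W)$ for small $\varepsilon>0$, and tends to $X_\omega$.
\end{proof}

The last ingredient is that these boundary points lie on no common hyperplane. A volume form on $W$ gives an isomorphism $\bigwedge^2W^*\cong\bigwedge^mW$, which sends a non-zero $\varphi\wedge\psi$ to a Pl\"ucker vector of $\ker\varphi\cap\ker\psi$. We use the two rows of $C_\omega$ to fix a Pl\"ucker vector of $X_\omega$ in this way.

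\begin{prop}\label{span}
Given finitely many non-zero linear forms on $\bigwedge^mW$, there are weights $\omega$ such that none of the forms vanishes at $X_\omega$.
\end{prop}

\begin{proof}
A linear form corresponds to an element of $\bigwedge^2W$, that is, a skew-symmetric $n\times n$ matrix $\Omega$ with columns in $W$. Its value at $X_\omega$ is
\[
\sum_{i<j}\Omega_{ij}(s_j-s_i)\,\omega_i\omega_j .
\]
It suffices to show that if this polynomial in $(\omega_i)_{i\notin N}$ is zero, then $\Omega=0$. In that case $\Omega_{ij}=0$ whenever $i,j\notin N$ and $s_i\neq s_j$. Since also $\Omega_{jj}=0$, each column with index $j\notin N$ has at least $m+2$ zeros. As it lies in $W$, it vanishes. By skew-symmetry every column now has at least $m+4$ zeros, so $\Omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $k\geq2$, and put $n':=n-k+2\geq m+4$ and $W':=W^{[k-2]}\in\Gr_{>0}(m+2,n')$. We regard $\R^{n'}$ as a subspace of $\R^n$ by appending zeros, and claim that
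\begin{equation}\label{restrict}
\cB(W)\cap\Gr_m(W')=\cB(W').
\end{equation}
Indeed, if $X\subseteq W'$ is orthogonal to $C'\in\Gr_{\geq0}(2,n')$, then it is orthogonal to $C'\oplus I_{k-2}\in\Gr_{\geq0}(k,n)$. Conversely, every $C\in\Gr_{\geq0}(k,n)$ contains an element of $\Gr_{\geq0}(2,n')$. This follows from Lemma~\ref{basic}(b) if $C$ is totally positive, and from density and compactness in general. This proves~\eqref{restrict}.

For (2), restrict the given forms to $\bigwedge^mW'$, and apply Proposition~\ref{span} to those that remain non-zero. Let $X:=X_\omega\subseteq W'$, and choose $X'\in\Gr_m(W')\setminus\cB(W')$ close to $X$ by Proposition~\ref{boundary}. All of the forms have the same signs at $X$ and $X'$, and~\eqref{restrict} gives $X\in\cB(W)$ and $X'\notin\cB(W)$.

For (1), the set in question is open by fact~(i) and Lemma~\ref{basic}(c), and lies in $\cF^\circ(W)$ by Lemma~\ref{GinF}. It remains to find a point in it. Propositions~\ref{inside} and~\ref{boundary} give some $X'\in\cG^\circ(W')\setminus\cB(W')$. As $t\to0$, the spaces $W'_t:=(K_tW)^{[k-2]}$ tend to $W'$. So we may choose $X'_t\in\Gr_m(W'_t)$ with $X'_t\to X'$.

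For small $t$, every non-zero $x\in X'_t$ has $\var(x)\geq2$. Regarded in $\R^n$, it ends in $k-2$ zeros, so $\bvar(x)\geq k$. Theorem~\ref{GKthm}(b) now gives $\var(K_t^{-1}x)\geq k$. Hence $X_t:=K_t^{-1}X'_t\in\cG^\circ(W)$. Finally, $X_t\to X'$, and $X'$ lies outside the closed set $\cB(W)$ by~\eqref{restrict}. So $X_t\notin\cB(W)$ for small $t$.
\end{proof}

\section{Theorems~\ref{A} and~\ref{C}: Sign descriptions for $m\leq4$}\label{Spos}

We treat $m=4$ first, then lift $m=3$ to this case, and end with Theorem~\ref{A}. If $z_1,\dots,z_n\in\R^m$ are the columns of a matrix with row space $X$, then $X^\perp$ is the space of linear relations among the $z_i$. By a \textit{relation matrix of order $k$} for $(z_1,\dots,z_n)$, we mean a $k\times n$ matrix of rank $k$, with non-negative maximal minors, whose rows are such relations. The empty matrix is allowed for $k=0$.

For a matrix with $k$ rows, the following operations keep all $k\times k$ minors non-negative:
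\begin{itemize}
\item[(i)] deleting a column, or inserting a zero column;
\item[(ii)] adding a non-negative multiple of a column to an adjacent column;
\item[(iii)] adding a non-negative multiple of $(-1)^{k-1}$ times the first column to the last column.
\end{itemize}

\begin{defn}
Let $n\geq4$ and $\tau\in\{\pm1\}$. A \textit{positive $n$-gon with twist $\tau$} is a sequence $(z_i)_{i\in\mathbb Z}$ in $\R^4$ such that $z_{i+n}=\tau z_i$ and
\[
[i,j]:=\det(z_i,z_{i+1},z_j,z_{j+1})>0\qquad\text{whenever }j-i\not\equiv0,\pm1\pmod n.
\]
\end{defn}

Note that $[i,j]$ is symmetric, is $n$-periodic in each argument, and depends only on the \textit{edges} $z_i\wedge z_{i+1}$ and $z_j\wedge z_{j+1}$. Project a positive $n$-gon onto the plane $\spn(z_i,z_{i+1})^\perp$, oriented by $\det(z_i,z_{i+1},\cdot,\cdot)$. The images of $z_{i+2},\dots,z_{i+n-1}$ turn counterclockwise, through an angle in $(0,\pi)$ at each step. Let $\theta_i$ be the sum of these angles.

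\begin{lemma}\label{index}
For a positive $n$-gon there is an integer $k\geq0$, its \emph{index}, such that $k\pi<\theta_i<(k+1)\pi$ for all $i$. Moreover, $\tau=(-1)^{k-1}$, and $k=\var\big((\det(z_1,z_2,z_3,z_j))_{j=4}^n\big)$.
\end{lemma}

\begin{proof}
The number $\sin\theta_i$ has the same sign as
\begin{equation}\label{sine}
\det(z_i,z_{i+1},z_{i+2},z_{i+n-1})=-\tau\,[i-1,i+1]\neq0.
\end{equation}
Let $\kappa_i:=\var\big((\det(z_i,z_{i+1},z_{i+2},z_j))_{j=i+3}^{i+n-1}\big)$. In the projection above, $\kappa_i$ counts how often the sequence crosses the line through its first vector, and $\kappa_{i-1}$ counts how often it crosses the line through its last vector. Both counts equal $\lfloor\theta_i/\pi\rfloor$. So this integer does not depend on $i$, and~\eqref{sine} gives its parity.
\end{proof}

Therefore $X\in\Gr(4,n)$ satisfies the sign flip conditions exactly when, in a suitable basis, its columns form one period of a positive $n$-gon of index $k$.

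\begin{proof}[Proof of Theorem~\ref{C}(1)]
We show by induction on $n$ that one period $(z_1,\dots,z_n)$ of a positive $n$-gon of index $k\geq0$ has a relation matrix of order $k$. If $n=4$ then $k=0$, so let $n\geq5$. Put
\[
D_j:=\det(z_{-1},z_1,z_j,z_{j+1}),\qquad 2\leq j\leq n-3.
\]
Positive $n$-gons with a given twist form an open set on which the index is locally constant. The conclusion passes to limits, because $\Gr_{\geq0}(k,n)$ is compact. So we may assume that the polygon is generic, with all $D_j\neq0$ and the ratios $[0,j]/D_j$ distinct.

Suppose first that all $D_j>0$. Then $(z_1,\dots,z_{n-1})$ is a period of a positive $(n-1)$-gon with twist $\tau$. By Lemma~\ref{index}, its index is $k$ or $k-1$ and has the parity of $k$, so it equals $k$. Appending a zero column to its relation matrix settles this case.

Otherwise, replace $z_0$ by $z_0+tz_{-1}$, and extend this change periodically. The only brackets affected are $[0,j]$ for $2\leq j\leq n-3$, which become $[0,j]+tD_j$. Increase $t$ from zero until one of them vanishes. By operation~(ii), it suffices to find a relation matrix for the resulting sequence, which we again call $(z_i)$. Now $[0,j]=0$ for exactly one $j$, this $j$ has $D_j<0$, and all other brackets of non-adjacent edges are positive. We proceed in three steps.

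\smallskip
\textbf{Step 1: Splitting the polygon.} Any three of $z_0,z_1,z_j,z_{j+1}$ are linearly independent. This follows from the positivity of $[-1,j]$ and $[0,j+1]$, together with that of $[1,j]$ and $[0,j-1]$ if $j\geq3$, or of $[1,3]$ and $[-1,1]$ if $j=2$. Hence there is a vector
\[
y=\alpha z_0+\beta z_1=\gamma z_j+\delta z_{j+1},\qquad \alpha\beta\gamma\delta\neq0.
\]
Since $0=\det(z_{-1},y,z_j,z_{j+1})=\alpha[-1,j]+\beta D_j$, we may assume $\alpha,\beta>0$. Consider the sequences with periods
\begin{align*}
P'&:=(y,z_1,\dots,z_j),&&\text{with twist }\sgn\delta;\\
P''&:=((\sgn\gamma)y,z_{j+1},\dots,z_n),&&\text{with twist }\tau\sgn\gamma.
\end{align*}
Their edges are positive multiples of the edges $z_i\wedge z_{i+1}$ with $0\leq i\leq j$ and with $j\leq i\leq n$, respectively. The two edges with vanishing bracket are adjacent in both. So $P''$ is a positive polygon with fewer than $n$ vertices, and so is $P'$ when $j\geq3$. Let $k''$ and $k'$ be their indices.

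If $j=2$, put $k':=0$. Computing $\det(z_{-1},z_0,z_2,y)$ in two ways then gives $-\beta[-1,1]=\delta[-1,2]$, so $\delta<0$. Thus in all cases
\begin{equation}\label{parity}
\sgn\delta=(-1)^{k'-1},\qquad(-1)^{k-k'-k''}=-\sgn(\gamma\delta).
\end{equation}

\smallskip
\textbf{Step 2: Comparing the indices.} The projected vectors that define $\theta_0$ and $\theta_j$ are still non-zero, by the independence in Step~1 and the positivity of the remaining brackets. So these two angles vary continuously up to the final value of $t$, each step lying in $[0,\pi]$. By~\eqref{sine}, they still belong to $(k\pi,(k+1)\pi)$.

The angle $\theta_0$ has three parts. The part from $z_2$ to $z_j$ is a total angle of $P'$, or zero if $j=2$, so it lies in $[k'\pi,(k'+1)\pi)$. The step from $z_j$ to $z_{j+1}$ is $\pi$ if $\gamma\delta>0$, and $0$ if $\gamma\delta<0$. The part from $z_{j+1}$ to $z_{n-1}$ is a total angle of $P''$, so it lies in $(k''\pi,(k''+1)\pi)$.

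The angle $\theta_j$ splits in the same way. Its middle step, from $z_n$ to $z_{n+1}$, equals $\pi$ because $\alpha\beta>0$. Hence $k-k'-k''\in\{1,2\}$. If $\gamma\delta<0$, then $\theta_0$ gives $k-k'-k''\in\{0,1\}$. This number would then equal $1$, contrary to~\eqref{parity}. Therefore
\[
\sigma:=\sgn\gamma=\sgn\delta=(-1)^{k'-1},\qquad k=k'+k''+1.
\]

\smallskip
\textbf{Step 3: Gluing.} By induction, $P'$ and $P''$ have relation matrices $C'$ and $C''$ of orders $k'$ and $k''$. Expansion along the last column or the last row shows that
\[
\widehat C':=\left(\begin{array}{c|c}C'&0\\ \hline (-1)^{k'}\ \ 0\ \cdots\ 0&1\end{array}\right)
\]
is a relation matrix of order $k'+1$ for $(y,z_1,\dots,z_j,\sigma y)$. Place $\widehat C'$ above $C''$ so that they share only the column of $\sigma y$, and fill the remaining entries with zeros. The $k$ rows obtained are relations among
\[
y,\ z_1,\dots,z_j,\ \sigma y,\ z_{j+1},\dots,z_n.
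\]
By Laplace expansion, each maximal minor is zero or a product of maximal minors of $\widehat C'$ and $C''$, and so is non-negative.

Now substitute $y=\beta z_1+(-1)^{k-1}\alpha z_n$ and $\sigma y=|\gamma|z_j+|\delta|z_{j+1}$. This amounts to operations (i)--(iii), and gives a $k\times n$ matrix $C$ of relations among $z_1,\dots,z_n$, with non-negative maximal minors.

It remains to check that $C$ has rank $k$. Suppose that $w'$ and $w''$ lie in the row spaces of $\widehat C'$ and $C''$, and that $w'+w''$ becomes zero after the substitution. Then $w''$ is a relation among $z_n$, $\sigma y$ and $z_{j+1}$ alone. Up to sign, these are three consecutive vertices of the positive polygon $P''$, so $w''=0$. The coefficients of $z_n$ and $z_{j+1}$ then show that the first and last entries of $w'$ vanish. So the substitution does not alter $w'$, and $w'=0$. This completes the induction.
\end{proof}

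To pass from $m=3$ to $m=4$, we use the infinitesimal form of the carpenter's rule theorem.

\begin{theorem}[Connelly--Demaine--Rote \cite{CDR}]\label{CDRthm}
Let $p_1,\dots,p_r\in\R^2$, $r\geq3$, be the vertices of a polygonal path without self-intersections, no three of them collinear. Then there are $v_1,\dots,v_r\in\R^2$ such that $(p_i-p_j)\cdot(v_i-v_j)$ is zero for $|i-j|=1$ and positive for $|i-j|\geq2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
By Lemma~\ref{GinF}, $X$ satisfies the sign flip conditions. So the case $m=4$ follows from part~(1).

Let $m=3$, let $z_1,\dots,z_n\in\R^3$ be the columns of $X$ in a basis satisfying (F1), and put $L_i:=z_i\times z_{i+1}$ for $1\leq i\leq n-1$. The hypothesis on $X$ is open and the conclusion is closed. So we may assume that any three of the $z_i$, and any three of the $L_i$, are linearly independent. By (F1), the vector $(-1)^kz_1+z_n$ has positive inner product with every $L_i$. After a change of basis of determinant one, this vector is $(0,0,1)$. Then $L_i=\rho_i(p_i,1)$ with $\rho_i>0$ and $p_i\in\R^2$, and no three of the $p_i$ are collinear.

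We claim that the path $p_1,\dots,p_{n-1}$ has no self-intersection. Otherwise, for some $2\leq i\leq j-2$ with $j\leq n-1$, there is a vector $\varphi$ which is a positive combination of $L_{i-1},L_i$ and also of $L_{j-1},L_j$. Define $x\in X$ by $x_r:=\varphi\cdot z_r$. Then $x_i=0$, while $x_{i-1}$ and $x_{i+1}$ both have the sign of $\det(z_{i-1},z_i,z_{i+1})$. The same happens at $j$. So $\bvar(x)\geq\var(x)+4$, a contradiction.

Choose $v_i$ as in Theorem~\ref{CDRthm}, and put $M_i:=\rho_i(-v_i,\,p_i\cdot v_i)\in\R^3$. Then
\begin{equation}\label{expand}
L_i\cdot M_j+L_j\cdot M_i=\rho_i\rho_j\,(p_i-p_j)\cdot(v_i-v_j).
\end{equation}
For $j=i$, this shows that $M_i=\alpha_iz_i-\beta_iz_{i+1}$ for some scalars $\alpha_i,\beta_i$. For $j=i+1$, it gives $(\alpha_i-\beta_{i+1})\det(z_i,z_{i+1},z_{i+2})=0$. Hence there are numbers $h_1,\dots,h_n$ with $M_i=h_{i+1}z_i-h_iz_{i+1}$ for all $i$. Define vectors in $\R^4$ by
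\[
\hat z_0:=(0,0,0,(-1)^{k-1}),\qquad \hat z_i:=(z_i,h_i)\quad(1\leq i\leq n).
\]
Expanding along the last coordinate, for $1\leq i,j\leq n-1$ and $b,c,d\in[n]$ we get
\begin{align*}
\det(\hat z_i,\hat z_{i+1},\hat z_j,\hat z_{j+1})&=L_i\cdot M_j+L_j\cdot M_i,\\
\det(\hat z_0,\hat z_b,\hat z_c,\hat z_d)&=(-1)^k\det(z_b,z_c,z_d).
\end{align*}
By~\eqref{expand}, the first determinant is positive for $|i-j|\geq2$. The second identity turns (F1) and (F2) for $X$ into the remaining sign flip conditions for $(\hat z_0,\dots,\hat z_n)$, with $m=4$ and the same $k$.

By part~(1), this sequence has a relation matrix of order $k$. Delete its first column. The rank stays $k$ because $\hat z_0\neq0$, and the rows become relations among $z_1,\dots,z_n$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{C}]
For $m=4$, part~(1) and Lemma~\ref{basic}(c) give $\cF(W)\subseteq\cB(W)$. The reverse inclusion is in Lemma~\ref{GinF}.

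Next let $m\leq4$. Then $\cG^\circ(W)\subseteq\cB(W)$ for every $W$. For $m=3,4$ this is part~(2). For $m=1$ it follows from the equality $\cB(W)=\cG(W)$ of~\cite{KW}, and for $m=2$ from Lemma~\ref{GinF} and the equality $\cB(W)=\cF(W)$ of~\cite{PSW}.

Now let $X\in\cG(W)$. For small $t$ the space $K_t^{-1}W$ is totally positive, and $K_t^{-1}X\in\cG^\circ(K_t^{-1}W)$ by Theorem~\ref{GKthm}(b). So $K_t^{-1}X$ is orthogonal to some $C_t\in\Gr_{\geq0}(k,n)$. Any limit point of $C_t$ as $t\to0$ is orthogonal to $X$. With Lemma~\ref{basic}(c), this gives $\cG(W)=\cB(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{C} gives (5)$\implies$(1), while (1)$\implies$(2) and (3)$\implies$(4) are clear. The signs of the Pl\"ucker coordinates of $X$ determine the sign patterns of its vectors \cite[Chapter~3]{OM}, so (1)$\implies$(3). The two parts of Theorem~\ref{B} give (2)$\implies$(5) and (4)$\implies$(5).

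Finally, let $m$ be even. If $\cB(W)=\cF(W)$, then (2) holds by Lemma~\ref{GinF}. Conversely, this equality holds for $m=2$ by~\cite{PSW}, and for $m=4$ by Theorem~\ref{C}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATT} N.~Arkani-Hamed, H.~Thomas, and J.~Trnka, Unwinding the amplituhedron in binary, \textit{J. High Energy Phys.} (2018), no.~1, 016.

\bibitem{AT} N.~Arkani-Hamed and J.~Trnka, The amplituhedron, \textit{J. High Energy Phys.} (2014), no.~10, 030.

\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.M.~Ziegler, \textit{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{BL} X.~Blot and J.-R.~Li, The amplituhedron crossing and winding numbers, \textit{J. Geom. Phys.} \textbf{193} (2023).

\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng, and E.~Witten, Direct proof of the tree-level scattering amplitude recursion relation in Yang--Mills theory, \textit{Phys. Rev. Lett.} \textbf{94} (2005), 181602.

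\bibitem{CY} P.N.~Choudhury and S.~Yadav, Sign regularity preserving linear operators, arXiv preprint, 2024.

\bibitem{CDR} R.~Connelly, E.D.~Demaine, and G.~Rote, Straightening polygonal arcs and convexifying polygonal cycles, \textit{Discrete Comput. Geom.} \textbf{30} (2003), 205--239.

\bibitem{ELPSTW} C.~Even-Zohar, T.~Lakrec, M.~Parisi, M.~Sherman-Bennett, R.~Tessler, and L.~Williams, Cluster algebras and tilings for the $m=4$ amplituhedron, arXiv:2310.17727.

\bibitem{ELT} C.~Even-Zohar, T.~Lakrec, and R.J.~Tessler, The amplituhedron BCFW triangulation, \textit{Invent. Math.} \textbf{239} (2025).

\bibitem{G} P.~Galashin, Amplituhedra and origami, arXiv:2410.09574.

\bibitem{GK} F.R.~Gantmacher and M.G.~Krein, \textit{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea, 2002.

\bibitem{K} S.N.~Karp, Sign variation, the Grassmannian, and total positivity, \textit{J. Combin. Theory Ser. A} \textbf{145} (2017), 308--339.

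\bibitem{KW} S.N.~Karp and L.K.~Williams, The $m=1$ amplituhedron and cyclic hyperplane arrangements, \textit{Int. Math. Res. Not. IMRN} (2019), no.~5, 1401--1462.

\bibitem{MP} E.~Mazzucchelli and E.~Pratt, Exterior cyclic polytopes and convexity of amplituhedra, arXiv preprint, 2025.

\bibitem{PSW} M.~Parisi, M.~Sherman-Bennett, and L.K.~Williams, The $m=2$ amplituhedron and the hypersimplex: signs, clusters, tilings, Eulerian numbers, \textit{Commun. Amer. Math. Soc.} \textbf{3} (2023), 329--399.

\bibitem{S30} I.J.~Schoenberg, \"Uber variationsvermindernde lineare Transformationen, \textit{Math. Z.} \textbf{32} (1930), 321--328.

\end{thebibliography}
\end{document}
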